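\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Hc}{\dot H^{3/2}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof for the 4$d$ quintic NLS]{A short proof of scattering for the defocusing quintic NLS in four dimensions under a critical bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson, Miao, Murphy, and Zheng showed that an \emph{a priori} bound in $\dot H^{3/2}(\R^4)$ forces a solution of the defocusing quintic Schr\"odinger equation to be global and to scatter, with a space-time bound that depends only on the size of that norm. We give a short, self-contained proof. The theorem is deduced from the fact that a weak solution with no incoming or outgoing radiation is zero. No profile decomposition, stability theory, or long-time Strichartz estimate is used.
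\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u),\qquad F(u):=|u|^4u,
\end{equation}
for a complex-valued function of $(t,x)\in\R\times\R^4$. Its critical space is $\Hc(\R^4)$, since the scaling symmetry $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ acts isometrically there.

Our terminology is that of \cite{DMMZ}. By a \emph{solution} on an interval $I$ we mean a function that lies in $C_t\Hc_x\cap L^{12}_{t,x}$ on each compact subinterval of $I$ and satisfies
$$
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t,t_0\in I).
$$
It has \emph{maximal lifespan} if it is not the restriction of a solution on a larger interval. Its \emph{scattering size} is
$$
S_I(u):=\int_I\int_{\R^4}|u(t,x)|^{12}\,dx\,dt.
$$
A solution on $\R$ \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $\Hc$ as $t\to+\infty$ and as $t\to-\infty$.

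We give a new proof of the following result.

\begin{theorem}[Dodson--Miao--Murphy--Zheng \cite{DMMZ}]\label{T}
There is a function $C:[0,\infty)\to[0,\infty)$ with the following property. If $u:I\times\R^4\to\C$ is a maximal-lifespan solution to \eqref{nls} and $A:=\|u\|_{L_t^\infty\Hc_x(I\times\R^4)}$ is finite, then $I=\R$, the solution scatters, and $S_\R(u)\leq C(A)$.
\end{theorem}

Results of this kind are modeled on the energy- and mass-critical problems, where a conservation law supplies the critical bound; see for example \cite{Bo, CKSTT08, Dodson12, RV}. For other powers the bound is taken as a hypothesis, as in \cite{KM10, KV10, Mu}. In four dimensions, the nonlinearity $|u|^pu$ was treated in \cite{MMZ} for $2<p<4$, in \cite{DMMZ} for $p=4$, and in \cite{LZ} for $p>4$ and radial data. These conditional results all use the concentration compactness method of Kenig and Merle \cite{KM06}, which descends from Bourgain's induction on energy. Minimal counterexamples have been avoided in some other critical problems: by Tao \cite{Tao05} and Bulut \cite{Bulut} for radial data, and recently by Wang \cite{Wang} for the mass-critical equation in the plane, using a modified energy.

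The only earlier proof of Theorem~\ref{T} that we know is the original one. It starts from an almost periodic minimal counterexample, whose construction requires a profile decomposition and a stability theory. It then proves a long-time Strichartz estimate and separates two scenarios. The harder scenario is excluded by an interaction Morawetz inequality whose weight is truncated over logarithmically many scales and rescaled in time by means of a smoothing algorithm.

The proof below keeps two ideas from \cite{Dodson14, DMMZ}, namely a logarithmic bound for the mass on balls and a spatially truncated interaction Morawetz inequality. It needs none of the other constructions just listed. There is a single scenario, and the Morawetz weight is $\langle x\rangle$ times a time-independent bump function. We quote only textbook analysis, the non-endpoint Strichartz estimates, and the fractional product rule. As in \cite{DMMZ}, the function $C$ is not explicit.

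\subsection{Outline of the proof of Theorem~\ref{T}}

We work in a class of solutions that is closed under weak limits.

\begin{definition}[Weak solutions]\label{D:weak}
For $A\geq 0$, let $\W_A$ be the set of weakly continuous $v:\R\to\Hc(\R^4)$ with $\sup_t\|v(t)\|_{\Hc}\leq A$ such that, for some measurable $\theta:\R\to[0,1]$,
\begin{equation}\label{duhamel}
v(t)=e^{i(t-t_0)\Delta}v(t_0)-i\int_{t_0}^t\theta(s)e^{i(t-s)\Delta}F(v(s))\,ds\qquad(t,t_0\in\R)
\end{equation}
in the sense of tempered distributions. The \emph{radiation fields} of $v$ are the free waves
$$
v^\pm(t):=\lim_{s\to\pm\infty}e^{i(t-s)\Delta}v(s)\qquad\text{(weak limits in }\Hc\text{)}.
$$
We call $v$ \emph{nonradiative} if $v^+=v^-=0$.
\end{definition}

The factor $\theta$ allows us to continue a solution of \eqref{nls} beyond a compact interval by the free flow, so finite-time blowup needs no separate treatment.

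Our starting point is that $|v|^4$ is bounded in $L^2_x$. As a result, each Littlewood--Paley piece of $F(v)$ is bounded in $L^1_x$, where the dispersive decay is integrable in time. It follows that the radiation fields always exist and depend continuously on $v$ in the weak topology (Lemma~\ref{L:compact}). This continuity replaces the construction of a minimal counterexample.

\begin{theorem}[Reduction to nonradiative solutions]\label{T:red}
If Theorem~\ref{T} is false, then some $\W_A$ contains a nonzero nonradiative solution.
\end{theorem}

Indeed, if there is no such solution, then by compactness $v$ can concentrate only when $v^+$ or $v^-$ does. The linear Strichartz estimate limits how often that happens.

By zooming in on concentration that occurs at a locally minimal frequency, we can also make the low frequencies small.

\begin{theorem}[Further reduction]\label{T:low}
Suppose $\W_A$ contains a nonzero nonradiative solution. Then for every $\eps>0$ it contains a nonzero nonradiative solution $v$ such that
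\begin{equation}\label{low}
\|P_Nv\|_{L^\infty_{t,x}(\R\times\R^4)}\leq\eps N^{1/2}\quad\text{for all dyadic}\quad N\leq\tfrac12.
\end{equation}
\end{theorem}

For small $\eps$ we exclude such solutions in four steps.
\begin{enumerate}
\item A one-line recurrence improves \eqref{low} to $F(v)\in L_t^\infty L_x^1$.
\item The double Duhamel argument shows that the mass on any ball of radius $R$ is $O(\log R)$.
\item Truncating the Morawetz weight at radius $R$ then produces errors that are a negative power of $R$. Hence long time averages of $\|F(v)\|_{L^1_x}$ decay at a power rate.
\item Inserting this decay into the estimate from step (2) shows that the total mass is zero.
\end{enumerate}
The logarithm is harmless because it is always weighed against a power.

Several of these ideas have precedents. Tao \cite{Tao07} defined radiation by weak limits and applied the double Duhamel argument of \cite{CKSTT08} to the remainder, for energy-subcritical equations in dimensions $d\geq5$. The word `nonradiative' is borrowed from the wave equation \cite{DKM}. Rescaling under a critical bound and proving rigidity for a weak limit is the strategy of \cite{ESS} for the Navier--Stokes equations. The selection in Theorem~\ref{T:low} is related to the rescaling argument of \cite{KTV} and the doubling lemma of \cite{PQS}, and it uses mass conservation in the spirit of \cite{KM06, Tao05}. The route from additional decay to finite mass is due to Killip and Visan \cite{KVfoc}. Lemma~\ref{L:max} and the localized double Duhamel argument go back to \cite{KV3D}, and in four dimensions to \cite{Dodson14, DMMZ, MMZ}. Liu and Xu \cite{LX}, adapting an argument that they credit to Su and Zhao, also combine a refined Sobolev inequality with a recurrence and a maximal function, for almost periodic solutions in three dimensions. No result of these papers is assumed here.

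Section~\ref{S:notation} contains the basic estimates and the properties of $\W_A$. Theorems~\ref{T:red} and~\ref{T:low} are proved in Section~\ref{S:red}. Step (1) is carried out in Section~\ref{S:decay}, and steps (2)--(4) in Section~\ref{S:rigid}.

\section{Notation and useful lemmas}\label{S:notation}

From now on $A$ is fixed, and \emph{implicit constants in $\lesssim$ may depend on $A$}. We write $\|\cdot\|_q$ for the norm of $L^q(\R^4)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $\Sch$ for the Schwartz space, and we set $\langle x\rangle=(1+|x|^2)^{1/2}$. The Fourier transform is normalized to be unitary. The Hardy--Littlewood maximal operator in the time variable is denoted by $\M$.

\subsection{Basic harmonic analysis}

Fix a smooth radial $\varphi:\R^4\to[0,1]$ with $\varphi(\xi)=1$ for $|\xi|\leq1$ and $\varphi(\xi)=0$ for $|\xi|\geq2$. The letters $N,M$ denote elements of $2^\Z$. Let $P_{\leq N}$ be the multiplier with symbol $\varphi(\xi/N)$, and put $P_N=P_{\leq N}-P_{\leq N/2}$ and $P_{>N}=1-P_{\leq N}$. We abbreviate $g_N=P_Ng$, and so on. Concentration at frequency $N$ is measured by
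$$
\beta_N(g):=N^{-1/2}\|g_N\|_\infty.
$$
For each $x$, the functional $g\mapsto g_N(x)$ is continuous on $\Hc$. Hence $\beta_N$ is weakly lower semicontinuous.

In this subsection we assume $\|g\|_{\Hc}\leq A$. The Sobolev and Bernstein inequalities give
\begin{equation}\label{sob}
\|g\|_8+\|\nabla g\|_{8/3}+\|F(g)\|_{8/5}\lesssim1,\qquad\|g_N\|_q\lesssim N^{\frac12-\frac4q}\|g_N\|_{\Hc}
\end{equation}
for $2\leq q\leq\infty$. In particular, $\beta_N(g)\lesssim1$, and $\beta_N(g)\to0$ as $N\to0$.

\begin{lemma}[Refined Sobolev inequality, \cite{GMO}]\label{L:GMO}
For $2<q<\infty$,
$$
\|g\|_q^q\lesssim_q\sup_N N^{\frac{q-8}2}\beta_N(g)^{q-2}.
$$
\end{lemma}

\begin{proof}
The right side equals $B^{q-2}$, where $B=\sup_NN^{-\alpha}\|g_N\|_\infty$ and $\alpha=\frac3{q-2}$. We may assume $0<B<\infty$. Summing a geometric series gives $\|g_{\leq N}\|_\infty\leq C_qBN^\alpha$. For $\lambda>0$, let $N(\lambda)$ be the largest $N$ with $C_qBN^\alpha\leq\lambda/2$. Chebyshev's inequality yields $|\{|g|>\lambda\}|\leq4\lambda^{-2}\|g_{>N(\lambda)}\|_2^2$. Since $|\xi|>N(\lambda)$ implies $\lambda\lesssim_q B|\xi|^\alpha$, we obtain
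\[
\|g\|_q^q\lesssim_q\int_0^\infty\lambda^{q-3}\int_{|\xi|>N(\lambda)}|\widehat g(\xi)|^2\,d\xi\,d\lambda\lesssim_q B^{q-2}\int|\xi|^3|\widehat g(\xi)|^2\,d\xi.\qedhere
\]
\end{proof}

\begin{lemma}[Nonlinear estimate]\label{L:F}
For $(q,r)=(8,1)$ and $(q,r)=(12,\frac65)$,
$$
\|F(g)-F(g_{\leq N})\|_r+\|P_NF(g)\|_r\lesssim N^{-3/2}\|g\|_q^4.
$$
\end{lemma}

\begin{proof}
We have $|F(g)-F(g_{\leq N})|\lesssim(|g|^4+|g_{\leq N}|^4)|g_{>N}|$ and $\|g_{>N}\|_2\lesssim N^{-3/2}$. As $\frac1r=\frac4q+\frac12$, H\"older's inequality bounds the first term. The function $F(g_{\leq N/32})$ has Fourier support in $\{|\xi|<N/2\}$, so $P_NF(g)=P_N[F(g)-F(g_{\leq N/32})]$. This bounds the second term.
\end{proof}

\subsection{Strichartz estimates}

The free propagator on $\R^4$ obeys
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_q\lesssim|t|^{-2+\frac4q}\|g\|_{q'}\qquad(2\leq q\leq\infty).
\end{equation}
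We use the Strichartz estimates in the following form (see \cite{KT}). If $(i\partial_t+\Delta)w=G$ on an interval containing $t_0$, then on that interval
\begin{equation}\label{strichartz}
\|w\|_{L_t^qL_x^r}\lesssim\|w(t_0)\|_2+\|G\|_{L_t^{\tilde q'}L_x^{\tilde r'}}\qquad\bigl(\tfrac1q+\tfrac2r=\tfrac1{\tilde q}+\tfrac2{\tilde r}=1,\ \ 2<q,\tilde q\leq\infty\bigr).
\end{equation}
The next lemma belongs to the standard local theory (cf. \cite{CW}).

\begin{lemma}[Scattering criterion]\label{L:local}
If $u$ is as in Theorem~\ref{T} and $S_I(u)<\infty$, then $I=\R$ and $u$ scatters.
\end{lemma}

\begin{proof}
Let $D=|\nabla|^{3/2}$. The fractional product rule \cite{GO} and H\"older's inequality give
\begin{equation}\label{product}
\|D(u_1\cdots u_5)\|_{L^{3/2}_{t,x}}\lesssim\sum_j\|Du_j\|_{L^3_{t,x}}\prod_{k\neq j}\|u_k\|_{L^{12}_{t,x}},
\end{equation}
and Sobolev embedding gives $\|w\|_{L^{12}_{t,x}}\lesssim\|Dw\|_{L_t^{12}L_x^{24/11}}$. So by \eqref{strichartz}, for any datum in $\Hc$ and a short enough interval, the Duhamel map is a contraction on a small ball for the norm $\|w\|_{L^{12}_{t,x}}+\|Dw\|_{L^3_{t,x}}$. This gives local existence.

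If two solutions $u,\tilde u$ agree at one time, their difference lies in $L^3_{t,x}$ on compact intervals, since $F(u),F(\tilde u)\in L_t^{4/3}L_x^{8/5}$ there. The bound
$$
\|u-\tilde u\|_{L^3_{t,x}}\lesssim\bigl(\|u\|_{L^{12}_{t,x}}+\|\tilde u\|_{L^{12}_{t,x}}\bigr)^4\|u-\tilde u\|_{L^3_{t,x}},
$$
used on short intervals, gives $u=\tilde u$. Thus every solution has $Du\in L^3_{t,x}$ on compact intervals.

On a compact interval $J\subset I$, \eqref{strichartz} and \eqref{product} give $\|Du\|_{L^3_{t,x}}\lesssim1+S_J(u)^{1/3}\|Du\|_{L^3_{t,x}}$. Splitting $I$ into finitely many pieces of small scattering size, we find $Du\in L^3_{t,x}$ and hence $DF(u)\in L^{3/2}_{t,x}$ on all of $I$. By \eqref{strichartz}, $e^{-it\Delta}u(t)$ converges in $\Hc$ at both ends of $I$. At a finite end, local existence would extend $u$.
\end{proof}

\subsection{Weak solutions}

The \emph{rescaling of $v$ at $(t_0,x_0,N)$} is
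$$
\tilde v(t,x)=N^{-1/2}v(t_0+N^{-2}t,\,x_0+N^{-1}x).
$$
This operation preserves $\W_A$, commutes with $v\mapsto v^\pm$, and satisfies
$$
\beta_M(\tilde v(t))=\beta_{MN}(v(t_0+N^{-2}t)).
$$
If $\beta_N(v(t_0))>\eps$, we can choose $x_0$ so that $|P_1\tilde v(0,0)|>\eps$. When we \emph{rescale at $(t_0,N)$}, such a choice of $x_0$ is understood.

\begin{lemma}[Compactness]\label{L:compact}
The radiation fields of any $v\in\W_A$ exist. Every sequence $v_n\in\W_A$ has a subsequence that converges to some $v\in\W_A$, in the sense that
$$
v_n(t_n)\rightharpoonup v(t)\ \text{ whenever }\ t_n\to t\in\R,\qquad\text{and}\qquad v_n^\pm(0)\rightharpoonup v^\pm(0),
$$
weakly in $\Hc$. In particular, limits of nonradiative solutions are nonradiative.
\end{lemma}

\begin{proof}
Let $v\in\W_A$ and $\psi\in\Sch$. By Lemma~\ref{L:F} and \eqref{disp},
$$
|\langle P_NF(v(s)),e^{is\Delta}\psi\rangle|\lesssim N^{-3/2}s^{-2}\|\psi\|_1.
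$$
The functions $P_N\psi$ span a dense subspace of $\dot H^{-3/2}$. Thus \eqref{duhamel} shows that $v^\pm$ exist, with $\|v^\pm(0)\|_{\Hc}\leq A$, and that
\begin{equation}\label{uniform}
|\langle e^{-is\Delta}v(s)-v^\pm(0),P_N\psi\rangle|\lesssim N^{-3/2}|s|^{-1}\|\psi\|_1\qquad(\pm s>0).
\end{equation}

Now let $v_n\in\W_A$, with coefficients $\theta_n$. By the equation and \eqref{sob}, the functions $t\mapsto\langle v_n(t),\psi\rangle$ are Lipschitz uniformly in $n$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence and a weakly continuous $v$, of norm at most $A$, such that $v_n(t_n)\rightharpoonup v(t)$ whenever $t_n\to t$. We may also assume that $\theta_n\to\theta$ weak-$*$ in $L^\infty(\R)$; then $0\leq\theta\leq1$.

For each $s$, Rellich's theorem gives $v_n(s)\to v(s)$ in $L^5_{\rm loc}$, so $F(v_n(s))\rightharpoonup F(v(s))$ in $L^{8/5}$. By dominated convergence, the functions $s\mapsto\langle F(v_n(s)),e^{is\Delta}\psi\rangle$ converge in $L^1_{\rm loc}(\R)$. We can therefore pass to the limit in \eqref{duhamel}, and $v\in\W_A$. Finally, \eqref{uniform} holds uniformly on $\W_A$, so $v_n^\pm(0)\rightharpoonup v^\pm(0)$.
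\end{proof}

\begin{lemma}[Conservation of mass]\label{L:mass}
If $v\in\W_A$ and $v(t_0)\in L^2$ for some $t_0$, then $\|v(t)\|_2=\|v(t_0)\|_2$ for all $t$.
\end{lemma}

\begin{proof}
Since $L^{8/5}\subset H^{-1}$, \eqref{duhamel} and \eqref{sob} give $v\in C_tH^{-1}_x$. Together with the $\Hc$ bound, this shows that $v\in C_tH^1_x$ and that $\partial_tv$ is locally bounded in $H^{-1}$. Hence $\frac d{dt}\|v\|_2^2=2\Re\langle i\Delta v-i\theta F(v),v\rangle=0$.
\end{proof}

\begin{lemma}[Maximal estimate, cf. \cite{Dodson14, KV3D}]\label{L:max}
For $v\in\W_A$, $1\leq r\leq\frac54$, and $5\leq q\leq\infty$,
$$
\|v_N(t)-v_N^-(t)\|_q\lesssim N^{\frac4r-\frac4q-2}\M\bigl(\theta\,\|P_NF(v)\|_r\bigr)(t).
$$
\end{lemma}

\begin{proof}
Bernstein's inequality, combined with \eqref{disp} for the exponents $2$ and $5$, gives
$$
\|e^{is\Delta}g_N\|_q\lesssim N^{\frac4r-\frac4q}\min\{1,(N^2|s|)^{-6/5}\}\|g_N\|_r.
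$$
The minimum is nonincreasing in $|s|$ and has integral $O(N^{-2})$, so convolution with it is dominated by a multiple of $N^{-2}\M$. Now let $t_0\to-\infty$ in \eqref{duhamel}.
\end{proof}

\section{Reduction to nonradiative solutions}\label{S:red}

\begin{proof}[Proof of Theorem~\ref{T:red}]
Assume that zero is the only nonradiative element of $\W_A$. We prove the conclusion of Theorem~\ref{T} for this value of $A$.

\textbf{Step 1.} We claim that for each $\eps>0$ there is $\eta=\eta(\eps,A)>0$ such that, for all $v\in\W_A$ and all $t$ and $N$,
\begin{equation}\label{detect}
\beta_N(v(t))>\eps\quad\Longrightarrow\quad\max_\pm\beta_M(v^\pm(t))>\eta\ \text{ for some }M\geq\eta N.
\end{equation}
If not, take a counterexample for $\eta=\frac1n$ and rescale it at $(t,N)$. This gives $v_n\in\W_A$ with $|P_1v_n(0,0)|>\eps$ and $\beta_M(v_n^\pm(0))\leq\frac1n$ for all $M\geq\frac1n$. The limit provided by Lemma~\ref{L:compact} is nonzero and nonradiative, contrary to our assumption.

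\textbf{Step 2.} Let $u$ be as in Theorem~\ref{T}, let $K\subset I$ be a compact interval, and set $S=S_K(u)<\infty$. Extend $u|_K$ to $\R$ by the free flow. The extension $v$ belongs to $\W_A$, with $\theta=1_K$. Define
$$
Z(w):=\int_\R\sup_NN^2\beta_N(w(t))^3\,dt.
$$
By Bernstein's inequality and the $L^3_{t,x}$ Strichartz estimate,
\begin{equation}\label{Zfree}
Z(v^\pm)\lesssim\sum_NN^{9/2}\|v_N^\pm\|_{L^3_{t,x}}^3\lesssim\sum_N\|v_N^\pm(0)\|_{\Hc}^3\lesssim1.
\end{equation}
Lemma~\ref{L:max} with $(q,r)=(\infty,\frac65)$ and Lemma~\ref{L:F} give
$$
N^{2/3}\beta_N\bigl(v(t)-v^-(t)\bigr)\lesssim\M\bigl(1_K\|v\|_{12}^4\bigr)(t)
$$
uniformly in $N$. Since $\M$ is bounded on $L^3(\R)$, we conclude that
\begin{equation}\label{Zv}
Z(v)\lesssim1+S.
\end{equation}

\textbf{Step 3.} If $\beta_N(v(t))\leq\eps$, then $N^2\beta_N(v(t))^{10}\leq\eps^7N^2\beta_N(v(t))^3$. Otherwise, with $M$ as in \eqref{detect},
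$$
N^2\beta_N(v(t))^{10}\lesssim N^2\leq\eta^{-5}\max_\pm M^2\beta_M(v^\pm(t))^3.
$$
Using Lemma~\ref{L:GMO} with $q=12$, followed by \eqref{Zfree} and \eqref{Zv}, we obtain
$$
S\lesssim\int_K\sup_NN^2\beta_N(v(t))^{10}\,dt\lesssim\eps^7Z(v)+\eta^{-5}\sum_\pm Z(v^\pm)\lesssim\eps^7(1+S)+\eta^{-5}.
$$
The implicit constants depend only on $A$. Choosing $\eps=\eps(A)$ small gives $S\leq C(A)$. As $K$ was arbitrary, $S_I(u)\leq C(A)$, and Lemma~\ref{L:local} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}]
Let $w\in\W_A$ be nonzero and nonradiative. After decreasing $\eps$, we may assume that the set
$$
E_n:=\{(t,N):\ \beta_N(w(t))>\eps,\ N^2|t|\leq n\}
$$
is nonempty for all large $n$.

We claim that, for each fixed $n$, the frequency $N$ is bounded away from zero on $E_n$. Suppose instead that $(t_k,N_k)\in E_n$ and $N_k\to0$. Let $w_k$ be the rescaling of $w$ at $(t_k,N_k)$, and let $s_k=-N_k^2t_k\in[-n,n]$. Along a subsequence, $s_k\to s$ and $w_k$ converges to some $w_\infty\in\W_A$ with $w_\infty(0)\neq0$. For every $M$,
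$$
\beta_M(w_k(s_k))=\beta_{MN_k}(w(0))\to0.
$$
Hence $w_\infty(s)=0$, which contradicts Lemma~\ref{L:mass}.

We may therefore choose $(t_n,N_n)\in E_n$ with $N_n$ minimal. Let $v_n$ be the rescaling of $w$ at $(t_n,N_n)$. If $N\leq\frac12$ and $|t|\leq3n$, then
$$
NN_n<N_n\quad\text{and}\quad(NN_n)^2\,|t_n+N_n^{-2}t|\leq\tfrac14(n+3n)=n.
$$
Minimality now forces $\beta_N(v_n(t))\leq\eps$. By Lemma~\ref{L:compact}, a subsequence of $v_n$ converges to a nonradiative $v\in\W_A$. This limit satisfies \eqref{low} and $|P_1v(0,0)|\geq\eps$.
\end{proof}

\section{Additional decay}\label{S:decay}

In this section we convert smallness of the low frequencies into spatial integrability.

\begin{proposition}[Additional decay]\label{P:decay}
There is $\eps_0=\eps_0(A)>0$ such that every nonradiative $v\in\W_A$ satisfying \eqref{low} with $\eps=\eps_0$ obeys
\begin{equation}\label{decay}
\sup_{t\in\R}\bigl(\|v(t)\|_{10/3}+\|\nabla v(t)\|_{7/3}\bigr)\lesssim1.
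\end{equation}
\end{proposition}

\begin{proof}
Let $b(N)=\sup_t\sup_{N'\leq N}\beta_{N'}(v(t))$. Lemma~\ref{L:GMO} with $q=8$, applied to $v_{\leq M}=\sum_{N'\leq M}v_{N'}$, gives $\|v_{\leq M}(t)\|_8^4\lesssim b(M)^3$. Writing $F(v)=F(v_{\leq M})+[F(v)-F(v_{\leq M})]$ and using Lemma~\ref{L:F}, we get
$$
\|P_NF(v(t))\|_1\lesssim N^{-3/2}b(M)^3+M^{-3/2}.
$$
Since $v^-=0$, Lemma~\ref{L:max} with $(q,r)=(\infty,1)$ yields a constant $C_0=C_0(A)$ such that
\begin{equation}\label{recurrence}
b(N)\leq C_0\bigl[b(M)^3+(N/M)^{3/2}\bigr]\qquad\text{for all }N,M.
\end{equation}

Fix $N_0\leq\frac1{16}$ with $4C_0N_0^{1/4}\leq1$, and put $\eps_0=N_0^{1/2}$. We show by downward induction that $b(N)\leq N^{1/2}$ for all $N\leq\frac12$. For $N\geq N_0$ this follows from \eqref{low}. For $N<N_0$, take the dyadic $M\in[N^{1/2},2N^{1/2})$. Then $N<M\leq\frac12$, so \eqref{recurrence} and the inductive hypothesis give $b(N)\leq4C_0N^{3/4}\leq N^{1/2}$.

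As $\beta_N(v(t))\lesssim1$, it follows that $\beta_N(v(t))\lesssim N^{1/2}$ for every $N$. Lemma~\ref{L:GMO} with $q=5$ then gives $\|F(v(t))\|_1=\|v(t)\|_5^5\lesssim1$. Applying Lemma~\ref{L:max} with $(q,r)=(5,1)$, we find $\|v_N(t)\|_5\lesssim N^{6/5}$. We interpolate this with $\|v_N(t)\|_2\lesssim N^{-3/2}$ and recall \eqref{sob} to obtain
$$
\|v_N(t)\|_q\lesssim\min\{N^{3-\frac9q},N^{\frac12-\frac4q}\}\qquad(2\leq q\leq5).
$$
In particular,
$$
\|v_N(t)\|_{10/3}\lesssim\min\{N^{\frac3{10}},N^{-\frac7{10}}\},\qquad\|\nabla v_N(t)\|_{7/3}\lesssim\min\{N^{\frac17},N^{-\frac3{14}}\}.
$$
Summing over $N$ proves \eqref{decay}.
\end{proof}

\section{Preclusion of nonradiative solutions}\label{S:rigid}

By Theorem~\ref{T:red}, the following result completes the proof of Theorem~\ref{T}.

\begin{theorem}[No nonradiative solutions]\label{T:rigid}
Every nonradiative element of $\W_A$ is zero.
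\end{theorem}

In view of Theorem~\ref{T:low} and Proposition~\ref{P:decay}, it is enough to show that a nonradiative $v\in\W_A$ satisfying \eqref{decay} vanishes. We fix such a $v$ for the rest of the paper. It is bounded in $L_x^q$ for $\frac{10}3\leq q\leq8$. Define
$$
f(t):=\|F(v(t))\|_1^{1/3}.
$$
Since $\|F(v)\|_{4/3}\leq\|F(v)\|_1^{1/3}\|F(v)\|_{8/5}^{2/3}$, we have
\begin{equation}\label{f}
\|F(v(t))\|_1+\|F(v(t))\|_{4/3}\lesssim f(t)\lesssim1.
\end{equation}

\subsection{The mass on balls}

For $R\geq2$, let
$$
m_R(t,x):=\int_{|x-y|\leq2R}|v(t,y)|^2\,dy.
$$

\begin{lemma}[Double Duhamel estimate]\label{L:DD}
Uniformly in $t$ and $x$,
\begin{equation}\label{DD}
m_R(t,x)\lesssim\int_\R\min\{1,|s|^{-1},R^2s^{-2}\}f(t+s)\,ds\lesssim\log R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(y)=\varphi(\frac{y-x}{2R})$ and $G=\theta F(v)$. Since $v^\pm=0$, sending $t_0\to\mp\infty$ in \eqref{duhamel} gives
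$$
v(t)=-i\int_0^\infty e^{i\sigma\Delta}G(t-\sigma)\,d\sigma=i\int_0^\infty e^{-i\tau\Delta}G(t+\tau)\,d\tau.
$$
As $G$ is bounded in $L^1\cap L^{8/5}$, \eqref{disp} shows that the first integrand has norm $O_R(\min\{\sigma^{-1/2},\sigma^{-2}\})$ in $L^2(\omega\,dy)$, and likewise for the second. Both integrals therefore converge absolutely in that space. Taking their inner product, we get
$$
m_R(t,x)\leq\int_0^\infty\!\!\int_0^\infty H(\sigma,\tau)\,d\sigma\,d\tau,\qquad H(\sigma,\tau):=\bigl|\langle\omega e^{i\sigma\Delta}G(t-\sigma),e^{-i\tau\Delta}G(t+\tau)\rangle\bigr|.
$$

For $g\in\Sch$, Fourier inversion and Galilean invariance give
$$
e^{i\tau\Delta}[\omega e^{i\sigma\Delta}g](y)=\frac1{(2\pi)^2}\int\widehat\omega(\xi)\,e^{iy\cdot\xi-i\tau|\xi|^2}\,[e^{i(\sigma+\tau)\Delta}g](y-2\tau\xi)\,d\xi.
$$
The norm $\|\widehat\omega\|_1$ does not depend on $R$ or $x$. Hence $e^{i\tau\Delta}\omega e^{i\sigma\Delta}$ obeys the same bounds \eqref{disp} as $e^{i(\sigma+\tau)\Delta}$. We use these with $q=4$ and $q=\infty$. Alternatively, we may place $\omega$ in $L^1$ and both free waves in $L^\infty$. By \eqref{f}, these three estimates yield
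$$
H(\sigma,\tau)\lesssim\min\bigl\{(\sigma+\tau)^{-1},\,(\sigma+\tau)^{-2},\,R^4\sigma^{-2}\tau^{-2}\bigr\}f(t-\sigma)f(t+\tau).
$$
In the region $\sigma\leq\tau$ we use $f(t-\sigma)\lesssim1$ and integrate in $\sigma$. As $\int_0^\infty\min\{1,R^4\sigma^{-2}\}\,d\sigma=2R^2$, we find
$$
\int_0^\tau H(\sigma,\tau)\,d\sigma\lesssim\min\{1,\tau^{-1},R^2\tau^{-2}\}f(t+\tau).
$$
The region $\tau\leq\sigma$ is symmetric. This proves the first inequality in \eqref{DD}, and the second follows from $f\lesssim1$.
\end{proof}

\subsection{Interaction Morawetz inequality}

We next prove a truncated form of the interaction Morawetz inequality of \cite{CKSTT04}. This is the only place where the defocusing sign matters.

\begin{proposition}[Interaction Morawetz]\label{P:IM}
There is $\delta\in(0,1)$ such that
\begin{equation}\label{IM}
\int_Jf(t)\,dt\lesssim|J|^{1-\delta}\quad\text{for every bounded interval $J$ with }|J|\geq1.
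\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first derive the Morawetz identity. Let $\rho=|v|^2$, $p_j=\Im(\bar v\,\partial_jv)$, and $T_{jk}=\Re(\partial_j\bar v\,\partial_kv)$. With repeated indices summed, we have
\begin{equation}\label{laws}
\partial_t\rho=-2\partial_kp_k,\qquad\partial_tp_j=\tfrac12\partial_j\Delta\rho-2\partial_kT_{jk}-\tfrac23\theta\,\partial_j|v|^6
\end{equation}
in the sense of distributions. To see this, compute the time derivatives for $w=v_{\leq N}$, which is smooth in $x$ and solves $(i\partial_t+\Delta)w=G$ with $G=\theta P_{\leq N}F(v)$. The forcing contributes $2\Im(\bar wG)$ to the first identity and $2\Re(\bar G\partial_jw)-\partial_j\Re(\bar wG)$ to the second. As $N\to\infty$, the functions $w$, $\nabla w$, and $G$ converge in $L^8$, $L^{8/3}$, and $L^{8/5}$, respectively, for each $t$ and with uniform bounds. Every term therefore passes to the limit, and \eqref{laws} follows from $6\Re(\overline{F(v)}\partial_jv)=\partial_j|v|^6$.

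For $R\geq2$, set $a(x)=\langle x\rangle\varphi(x/R)$ and
$$
V(t):=\iint\partial_ja(x-y)\,p_j(t,x)\,\rho(t,y)\,dx\,dy.
$$
Both $\rho$ and $p$ are bounded in $L^2_x$, so $|V(t)|\lesssim\|\nabla a\|_1\lesssim R^4$. By \eqref{laws} and \eqref{sob}, $\rho$ and $p$ are Lipschitz in time with values in $H^{-3}$. Since convolution with $\nabla a$ maps $H^{-3}$ to $H^3$, the function $V$ is Lipschitz and the product rule gives
\begin{align}
V'(t)&=\iint\bigl[-\tfrac12\Delta^2a(x-y)\rho(x)+\tfrac23\theta\,\Delta a(x-y)|v(x)|^6\bigr]\rho(y)\,dx\,dy\label{V1}\\
&\quad+\iint\partial_j\partial_ka(x-y)\bigl[T_{jk}(x)\rho(y)+T_{jk}(y)\rho(x)-2p_j(x)p_k(y)\bigr]\,dx\,dy.\label{V2}
\end{align}

\textbf{Step 2.} Consider the region $|x-y|\leq R$. There $a=\langle\cdot\rangle$ is convex, and
$$
-\Delta^2\langle x\rangle=3\langle x\rangle^{-3}+6\langle x\rangle^{-5}+15\langle x\rangle^{-7}>0.
$$
The bracket in \eqref{V2} defines a nonnegative quadratic form, because $|e\cdot p|\leq|v|\,|e\cdot\nabla v|$ for $e\in\R^4$. Thus all the integrands are nonnegative in this region. Let $Q$ range over the unit lattice cubes, which have diameter $2$. Keeping only the first term of \eqref{V1}, we see that the region contributes at least $c\sup_Q\|v\|_{L^2(Q)}^4$ for some $c>0$.

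By H\"older's inequality and Sobolev embedding on each cube,
$$
f^3=\|v\|_5^5\leq\sum_Q\|v\|_{L^2(Q)}\|v\|_{L^8(Q)}^4\lesssim\bigl(\|v\|_4^4+\|\nabla v\|_{8/3}^4\bigr)\sup_Q\|v\|_{L^2(Q)}.
$$
So the contribution of this region is $\gtrsim f^{12}$.

\textbf{Step 3.} Consider the remaining region $R<|x-y|\leq2R$, where $|\nabla^ka|\lesssim R^{1-k}$ for $k\leq4$. By H\"older's inequality and \eqref{decay}, the absolute value of its contribution is at most a constant times
$$
\int\bigl[R^{-1}(|\nabla v|^2+|v|^6)+R^{-3}|v|^2\bigr]m_R\,dx\lesssim R^{-1}\|m_R\|_7+R^{-3}\|m_R\|_{5/2}.
$$
Young's inequality gives $\|m_R\|_{5/3}\lesssim R^4\|v\|_{10/3}^2\lesssim R^4$, while Lemma~\ref{L:DD} gives $\|m_R\|_\infty\lesssim\log R$. Hence $\|m_R\|_q\lesssim R^{\frac{20}{3q}}\log R$ for $q\geq\frac53$, and the contribution is
$$
\lesssim(R^{-\frac1{21}}+R^{-\frac13})\log R\lesssim R^{-\frac1{25}}.
$$

Integrating $V'$ over $J$ and combining the three steps, we obtain
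$$
\int_Jf(t)^{12}\,dt\lesssim R^4+|J|R^{-\frac1{25}}.
$$
With $R=2|J|^{1/5}$, the right side is $O(|J|^{1-\frac1{125}})$. H\"older's inequality now gives \eqref{IM} with $\delta=\frac1{1500}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Let $T\geq2$. Applying \eqref{IM} on dyadic intervals gives
$$
\int_{|s|>T}|s|^{-1}f(t+s)\,ds\lesssim T^{-\delta}
$$
uniformly in $t$. Letting $R\to\infty$ in the first inequality of \eqref{DD}, we deduce
$$
\|v(t)\|_2^2\lesssim\int_{-T}^T\min\{1,|s|^{-1}\}f(t+s)\,ds+T^{-\delta}.
$$
In particular the mass is finite, and by Lemma~\ref{L:mass} it does not depend on $t$. We average the last inequality over $t\in[0,T]$ and use \eqref{IM} once more to get
$$
\|v(0)\|_2^2\lesssim T^{-\delta}\log T.
$$
Sending $T\to\infty$ shows that the mass is zero, so $v=0$. This proves Theorem~\ref{T:rigid}, and with it Theorem~\ref{T}.
\end{proof}

\end{document}
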